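# Scarce defects induce anomalous diffusion at any mass and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle is pulled by a constant force through identical defects whose spacings have a power-law tail of exponent $\alpha$. Hidalgo-Soria and Salgado-García studied this system without inertia or noise, for forces above the depinning threshold. We treat the full Langevin equation, with arbitrary mass, temperature and Lipschitz defect profile, and at positive temperature we allow every positive force. We prove that the defects always produce a strictly positive mean lag, and we obtain the leading term of the variance of the position for every $\alpha$. Superdiffusion occurs exactly for $1/2<\alpha\le2$. For $\alpha<1/2$ noise restores normal diffusion, but the center of the thermal packet remains subdiffusive. On a fixed substrate we find a re-entrant transition. The thermal packet is asymptotically Gaussian if $\alpha\le1$ or $\alpha>2$. For $1<\alpha\le2$ it has no limiting shape, and its diffusion coefficient oscillates forever over an interval that we determine.

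## I. Introduction

Weak disorder can strongly enhance the diffusion of driven Brownian particles [1] and can make it anomalous [2]. In several deterministic models anomalous diffusion appears only when the driving is tuned to a critical value [3,4]. Hidalgo-Soria and Salgado-García [5] found a mechanism that needs no tuning, namely identical defects separated by heavy-tailed distances. Their particle is overdamped and noiseless, so it crosses each defect once and always in the same time. Its trajectory is therefore a renewal process.

Renewal processes are well understood [6–8], and the sharp variance asymptotics of that noiseless overdamped model follow from this classical theory. In particular, the variance exponent for $1<\alpha<2$ is $3-\alpha$, as in other driven models [4,9]. The exponent $2/\alpha$ of Ref. [5] describes the typical squared fluctuation. There is also a rigorous theory of random walks in sparse random environments [10,11], including the absence of almost sure quenched limits [12]. Those walks have no momentum, and they are unbiased between the impurities.

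With inertia and noise the crossing times are no longer independent. The particle returns to defects it has already passed, and it carries velocity from one defect to the next. When both effects are present there is no quadrature formula for the passage times. It is then not evident that defects delay the particle at all, since inertia can carry it over a barrier and a well can speed it up.

In this work we solve the problem for all masses and temperatures. We prove that each defect costs a positive time on average, however the defects are arranged. We then show that the position differs from a renewal process by $O(\sqrt t)$ in every moment, and we resolve the cases in which this error matters. Finally we determine for which $\alpha$ the central limit theorem holds on a fixed substrate. The results are collected in the Theorem at the end of Sec. IV. To our knowledge they are new whenever the mass or the temperature is positive.

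Several tools are borrowed. We adapt the hypocoercivity method of Ref. [14], the path shift of Ref. [15], and the proof of Harris' theorem in Ref. [16]. Entropy production is known to bound currents [17], and we sharpen such a bound to a fixed loss per defect. The passage from hitting times to positions follows Goldsheid and Peterson [13].

Section II defines the model and reduces it to a renewal process. Sections III and IV treat normal and anomalous diffusion. Section V gives explicit examples, and Sec. VI contains our conclusions.

## II. Model

### A. Equation of motion

Consider a particle of mass $m\ge0$ at temperature $T\ge0$, obeying

$$dX=v\,dt,\qquad m\,dv=[F-V'(X)-\gamma v]\,dt+\sqrt{2\gamma T}\,dW. \tag{1}$$

For $m=0$ this means $\gamma\,dX=[F-V'(X)]dt+\sqrt{2\gamma T}\,dW$. The free velocity is $u=F/\gamma$ and the free diffusion coefficient is $D=T/\gamma$. Unless stated otherwise, $X_0=0$ and $v_0=u$.

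The defect profile $\varphi$ is a Lipschitz function that vanishes outside $(0,L)$ and is not identically zero. The substrate is

$$V(x)=\sum_{j\in\mathbb Z}\varphi(x-a_j),\qquad a_0=0,\qquad a_{j+1}-a_j=\ell_j=L+\delta_j .$$

The gaps $\delta_j$ are independent, with $\mathbb P(\delta_j>y)=y^{-\alpha}$ for $y\ge1$. We put $\bar\ell=\mathbb E\ell_0$, with $1/\bar\ell=0$ if $\alpha\le1$. Our only assumption on the force is

$$F>0\ \text{ if }T>0,\qquad F>F_c:=\|\varphi'\|_\infty\ \text{ if }T=0. \tag{2}$$

For $T>0$, Girsanov's theorem gives a unique weak solution of Eq. (1), which is strongly Markov. For $T=0$ the particle moves to the right, and we solve Eq. (1) with $x$ as the independent variable.

The symbols $\mathsf P$, $\langle\cdot\rangle$ and $\mathrm{Var}_{\rm th}$ refer to the noise on a fixed substrate. The symbols $\mathbb P$, $\mathbb E$, $\mathrm{Var}$ and $\|\cdot\|_p$ include the average over substrates. Let $\tau_y$ be the first passage time to $y$, and let $w_y\ge0$ be the velocity at that time. Velocity variables are omitted if $m=0<T$.

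In Secs. II B and II C, $V$ may be any potential with $|V|\le\|\varphi\|_\infty$ and $|V'|\le F_c$. The positive constants $c,C$ and all $O(1)$ terms are uniform over this class. When $m,T>0$, Secs. II B–D use units with $m=\gamma=T=1$. Changing the unit of length only changes constants.

### B. Crossing a unit interval

Let $m,T>0$ and put $b=F-V'$. If the initial velocity is $w$, then

$$v_t=we^{-t}+\int_0^te^{-(t-s)}b(X_s)\,ds+\omega_t,\qquad \omega_t=\sqrt2\int_0^te^{-(t-s)}dW_s. \tag{3}$$

We need two consequences of Girsanov's theorem. First, if $V_k$ are mollifications of $V$, the path laws converge in total variation on bounded time intervals. Indeed, the relative entropy is $\frac14\langle\int_0^t(V_k'-V')^2(X_s)ds\rangle$, which tends to zero because $X_s$ has a density.

Second, let $\zeta,\zeta'$ be two points of phase space and let $s>0$. Let $g$ be the cubic on $[0,s]$ with $(g,g')(0)=\zeta'-\zeta$ and $(g,g')(s)=0$, extended by zero. If $X$ starts from $\zeta$, then $X+g$ starts from $\zeta'$ and solves Eq. (1) with the extra force $g''+g'+b(X)-b(X+g)$. This force is bounded and vanishes after time $s$. By the Cauchy–Schwarz inequality, every path functional $f\ge0$ therefore satisfies

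$$\langle f(X+g)\rangle_\zeta^2\le C\,\langle f(X)^2\rangle_{\zeta'} , \tag{4}$$

where $C$ depends on $s$ and on a bound for $|\zeta-\zeta'|$.

**Lemma 1.** *Let $T>0$, and start the particle at $x$ with any velocity $w\ge0$. The crossing time $\xi=\tau_{x+1}$ and the backtrack $B=x-\min_{t\le\xi}X_t$ satisfy $\mathsf P(\xi+B>r)\le Ce^{-cr}$.*

*Proof.* Take $x=0$ and put $U(y)=V(y)-Fy$.

If $m=0$, let $\Psi(y)=\int_y^\infty e^{U/T}$. Both $\Psi$ and $|\Psi'|$ are comparable to $e^{-Fy/T}$, and $\Psi(X_t)$ is a positive local martingale. The maximal inequality gives the bound on $B$. The generator maps $\Psi^{1/2}$ to $-\frac D4(\Psi'/\Psi)^2\Psi^{1/2}\le-c\Psi^{1/2}$. Hence $\mathsf P(\xi>t)\le\mathsf P(X_t\le1)\le Ce^{-ct}$.

Now let $m>0$, and assume first that $V$ is mollified. The semigroup $P_t$ preserves the infinite measure $\mu=(2\pi)^{-1/2}e^{-U-v^2/2}dx\,dv$. We claim that

$$\|P_t\|_{L^2(\mu)\to L^2(\mu)}\le Ce^{-ct}. \tag{5}$$

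Let $f$ be the evolution under $P_t$ of a smooth compactly supported function. The flow has bounded derivatives and differs from a linear Gaussian flow by a bounded amount on finite time intervals. Thus $f$ and its derivatives have Gaussian decay, which justifies the integrations by parts below.

Let $f_k(x)$ be the coefficients of $f$ in orthonormal Hermite polynomials of $v$. Let $\partial^*=-\partial+U'$ be the adjoint of $\partial=\partial_x$ in $L^2(e^{-U}dx)$. Then

$$\dot f_0=-\partial^*f_1,\qquad \dot f_1=\partial f_0-\sqrt2\,\partial^*f_2-f_1,\qquad \frac{d}{dt}\|f\|^2=-2\sum_kk\|f_k\|^2 .$$

Define $\mathcal Gq(x)=-e^{U(x)}\int_{-\infty}^xe^{-U}q$, so that $\partial^*\mathcal G=\mathcal G\partial^*=1$. After conjugation by $e^{-U/2}$, its kernel is bounded by $Ce^{-F(x-y)/2}\mathbf 1_{y<x}$. Hence $\mathcal G$ and $\partial\mathcal G=U'\mathcal G-1$ are bounded operators, and

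$$\begin{aligned}\frac d{dt}(\mathcal Gf_0,f_1)&=\|f_0\|^2-\|f_1\|^2-\sqrt2\,(\partial\mathcal Gf_0,f_2)-(\mathcal Gf_0,f_1)\\&\ge\tfrac12\|f_0\|^2-C(\|f_1\|^2+\|f_2\|^2).\end{aligned}$$

For small $\varepsilon$, the quantity $\|f\|^2-\varepsilon(\mathcal Gf_0,f_1)$ is comparable to $\|f\|^2$ and has derivative at most $-c\|f\|^2$. This proves Eq. (5).

The function $\phi=\mathbf 1_{x\le1}$ has bounded norm in $L^2(\mu)$. For $0\le w\le1$, apply Eq. (4) with $s=1$ to the functional $(P_{t-1}\phi)(X_1,v_1)$. Integrating $\zeta'$ over the unit square and using the invariance of $\mu$, we get

$$\mathsf P(X_t\le1)^2\le C\|P_{t-1}\phi\|_{L^2(\mu)}^2\le Ce^{-ct}.$$

The constants do not involve $V''$, so the mollification can be removed. If $w>1$, then by time $1$ the particle has either reached $1$ or slowed to velocity $1$ at a point of $[0,1]$. The strong Markov property reduces this case to the previous one.

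Finally, Eq. (3) gives $B\le\int_0^\xi(C+|\omega_t|)dt$. By Itô's formula, $\exp(\frac14\int_0^s\omega^2+\frac14\omega_s^2-\frac s2)$ is a positive local martingale. Since $|\omega|\le1+\omega^2/4$, we obtain $\langle\exp\int_0^s|\omega|\rangle\le e^{3s/2}$. The bound on $B$ follows by separating the cases $\xi>\varepsilon r$ and $\xi\le\varepsilon r$. ∎

**Lemma 2.** *Let $m,T>0$, and let $Q_{x,y}(w,\cdot)$ be the law of $w_y$ for a particle started at $(x,w)$. For $y\ge x$ and $w,w'\ge0$,*

$$\langle e^{w_y}\rangle_{x,w}\le Ce^w,\qquad\|Q_{x,y}(w,\cdot)-Q_{x,y}(w',\cdot)\|_{\rm TV}\le C(e^w+e^{w'})e^{-c(y-x)} .$$

*Proof.* For $y\le x+1$, Eq. (3) and Lemma 1 give

$$\langle e^{2(w_y-w)}\rangle\le C\sum_{k\ge0}\big\langle e^{4\sup_{[k,k+1]}|\omega|}\big\rangle^{1/2}\,\mathsf P(\xi\ge k)^{1/2}\le C .$$

As $w\to\infty$, $\xi$ tends to zero in probability, uniformly in $V$. Hence $w_{x+1}-w=-1+\int_0^\xi b\,dt+\sqrt2W_\xi$ tends to $-1$. By uniform integrability there is a constant $K$ with

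$$\langle e^{w_{x+1}}\rangle\le\tfrac12e^w+K\qquad\text{for all }w\ge0 .$$

Iteration proves the first claim.

Suppose that $e^w+e^{w'}\le8K$, and use Eq. (4) with $\zeta=(x,w)$ and $\zeta'=(x,w')$. Here $|g|\le Cs$. Fix $s$ so small that, with probability at least $1/2$, neither $X$ nor $X+g$ reaches $x+1$ before time $s$. On this event both paths arrive with the same velocity. Thus, for every set $A$,

$$Q_{x,x+1}(w,A)\le\tfrac12+C\,Q_{x,x+1}(w',A)^{1/2}.$$

It follows that the two laws can be coupled to agree with probability at least some uniform $\varepsilon\in(0,1)$.

Now use the distance $\mathbf 1_{w\ne w'}[2+\varepsilon(e^w+e^{w'})/(2K)]$. One step multiplies its mean by at most $1-\varepsilon/2$ if $e^w+e^{w'}\le8K$, and by at most $(2+3\varepsilon)/(2+4\varepsilon)$ otherwise. Iteration proves the second claim. ∎

### C. Passage times

For $x\le y$ define

$$H(x,y)=\lim_{z\to-\infty}\langle\tau_y-\tau_x\rangle_{z,u},\qquad \Sigma(x,y)=\langle\tau_y^2\rangle_{x,u}-\langle\tau_y\rangle_{x,u}^2 .$$

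**Lemma 3.** *The limit $H$ exists, is additive over intervals, and has the following properties.*

1. *$0\le H(x,x+1)\le C$ and $\langle\tau_y\rangle_{x,u}=H(x,y)+O(1)$.*
2. *If two potentials agree on $[x-r,y]$, with $r\ge0$, their values of $H(x,y)$ differ by at most $Ce^{-cr}$.*
3. *If $V\equiv0$, then $H(x,y)=(y-x)/u$.*

*Moreover, $\Sigma(x,z)=\Sigma(x,y)+\Sigma(y,z)+O(1)$ for $x\le y\le z$. If $V=0$ on $[x,y]$, then $\Sigma(x,y)=2D(y-x)/u^3+O(1)$.*

*Proof.* For $T=0$ the velocity stays in $[(F-F_c)/\gamma,(F+F_c)/\gamma]$. If $m=0$ it is a local function of $V'$. If $m>0$, two solutions obey

$$\frac{d}{dx}(v^2-\tilde v^2)=-\frac{2\gamma}{m(v+\tilde v)}(v^2-\tilde v^2)$$

wherever their potentials agree. They therefore approach each other exponentially in $x$, and all claims follow.

Let $T>0$. Start two particles with velocity $u$, at or to the left of $x-r$, in potentials that agree on $[x-r,y]$. By Lemma 1, summed over unit steps, a particle that has reached $x-r/2$ later returns to $x-r$ with probability at most $Ce^{-cr}$. Up to this error, both particles move in the same potential from $\tau_{x-r/2}$ to $\tau_y$. Lemma 2 then couples their velocities at $x$. Hence the joint laws of their passage-time increments in $[x,y]$ differ by at most $Ce^{-cr}$ in total variation.

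Increments over steps of length at most one have bounded moments of all orders. Their means and covariances therefore also differ by at most $Ce^{-cr}$. Summing over steps proves the existence of $H$ and properties 1 and 2.

By Lemma 2 the increments are strongly mixing at an exponential rate (for $m=0$ they are independent). So the covariance of the $i$th and $k$th increments is $O(e^{-c|i-k|})$. Changing the potential or the starting point to the left of step $0$ changes it by $O(e^{-c\min(i,k)})$. The minimum of these two bounds is summable over $i,k\ge0$. Thus such a change alters the variance of $\tau_y-\tau_x$ by $O(1)$, and the covariance of the times spent on adjacent intervals is $O(1)$. This gives the approximate additivity of $\Sigma$.

For $V\equiv0$, integration of Eq. (1) gives

$$u\tau_y+\sqrt{2D}\,W_{\tau_y}=y+(m/\gamma)(w_y-u).$$

Wald's identities yield $H(0,y)\sim y/u$ and $\Sigma(0,y)\sim2Dy/u^3$. Translation invariance and exact or approximate additivity turn these into the stated formulas. ∎

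We abbreviate $H(x)=H(0,x)$. For $T>0$ and integer $n$, let $\xi_n=\tau_{n+1}-\tau_n$, let $B_n$ be the backtrack during this step, and put

$$h_n(w)=\sum_{k\ge n}\big[\langle\xi_k\rangle_{n,w}-H(k,k+1)\big].$$

The terms are bounded by $C\min(1,e^{w-c(k-n)})$, so $|h_n(w)|\le C(1+w)$. By the Markov property,

$$Y_n=\tau_n-H(n)+h_n(w_n) \tag{6}$$

is a martingale. Its increments have bounded moments of all orders, and Burkholder's inequality gives

$$\langle|\tau_n-H(n)|^p\rangle\le C_p\,n^{p/2}. \tag{7}$$

### D. The defects delay the particle

**Lemma 4.** *For every arrangement of non-overlapping defects and all $i<k$,*

$$uH(a_i,a_k)\ge a_k-a_i+c\,(k-i)-C .$$

*Proof for $T=0$.* Put $E=m(v^2-u^2)/2$. Then $(E+V)'=-\gamma(v-u)$, so the integral of $v-u$ over any interval is $O(1)$. Since

$$\frac uv-1=\frac{(v-u)^2}{uv}-\frac{v-u}u ,$$

it suffices to bound $\int(v-u)^2dx$ from below on each defect. On a defect starting at $a$,

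$$\varphi(x-a)-E(a)=-E(x)-\gamma\int_a^x(v-u).$$

The $L^2(a,a+L)$ norm of the right side is at most $C$ times that of $v-u$. The norm of the left side is at least the distance from $\varphi$ to the constants, which is positive.

*Proof for $m=0<T$.* With $\kappa=F/T$, the standard first-passage quadrature reads

$$uH(x,y)=\int_x^ydz\int_0^\infty\kappa e^{-\kappa r}\,e^{[V(z)-V(z-r)]/T}\,dr. \tag{8}$$

Use $e^s\ge1+s+cs^2$, valid for bounded $s$. The linear term integrates to $O(1)$. The quadratic term contributes at least a fixed positive amount from the pairs $z-r,z$ lying in any one defect.

*Proof for $m,T>0$.* Replace $V$ by the periodic extension of its restriction to $[a_i,a_k]$. By Lemma 3 this changes $H(a_i,a_k)$ by $O(1)$. Let $\Lambda=a_k-a_i$ be the period and $q=(k-i)/\Lambda$ the density of defects.

Fix a smooth $\theta$ supported in $(0,L)$ with $\int\theta\varphi'=2$. Let $A(x)$ be the sum of the translates of $\theta$ to the defects, and let $\chi$ be the indicator of the defects. We may mollify $V$, keeping $\Lambda^{-1}\int_0^\Lambda AV'\ge q$. Indeed, $H$ is continuous under mollification, by the convergence of path laws and the uniform bounds of Lemmas 1 and 3.

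By Eq. (7) and Lemma 1, $X_t/t\to\bar v:=\Lambda/H(a_i,a_k)>0$ almost surely. By Eq. (3), $\bar v$ is finite and the convergence also holds in mean. Let $\pi$ be a limit of the time-averaged laws of $(X_t \bmod\Lambda,\,v_t)$. It is stationary, has all moments, and has a smooth density $\rho$ by Hörmander's theorem. Stationarity gives

$$\pi[vf(x)]=\frac{\bar v}\Lambda\int_0^\Lambda f,\qquad\pi[v^2]=1+F\bar v,\qquad\pi[A'v^2+A(F-V'-v)]=0. \tag{9}$$

These identities express constant flux, energy balance, and stationarity of $\pi[Av]$.

We first bound the Fisher information of $\rho$. Let $\Phi(0)=\Phi'(0)=0$ and $\Phi''(s)=\beta(s)/s$, where $0\le\beta\le1$ is smooth and compactly supported in $(0,\infty)$. Multiply the equation

$$-v\partial_x\rho-(b-v)\partial_v\rho+\rho+\partial_v^2\rho=0$$

by $\Phi'(\rho)$ and integrate with a cutoff in $v$. The cutoff errors vanish because $0\le\Phi(\rho)\le C\rho$. We obtain

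$$\int\Phi''(\rho)(\partial_v\rho)^2=\int[\rho\Phi'(\rho)-\Phi(\rho)]\le1 .$$

Letting $\beta\uparrow1$ gives $\int(\partial_v\rho)^2/\rho\le1$. Hence, by Eq. (9),

$$\int\frac{[\partial_v\rho+(v-F)\rho]^2}{\rho}\le\pi[(v-F)^2]-1=F(F-\bar v)=:I .$$

By the Cauchy–Schwarz inequality, every $\psi(x,v)$ that is affine in $v$ with bounded coefficients satisfies

$$\big(\pi[(v-F)\psi-\partial_v\psi]\big)^2\le I\,\pi[\psi^2]. \tag{10}$$

Put $\mathcal E=\pi[\chi(1+v^2)]$ and take the two test functions

$$\psi_1=\chi\,(v-2/F),\qquad\psi_2=A'v-A'/F-A+AV'/F .$$

Both satisfy $\pi[\psi^2]\le C\mathcal E$. Equation (9) gives

$$\pi[(v-F)\psi_1-\partial_v\psi_1]=\mathcal E-(F+2/F)L\,\bar vq ,$$

$$\pi[(v-F)\psi_2-\partial_v\psi_2]=\frac{\bar v}{F\Lambda}\int_0^\Lambda AV'\ge\frac{\bar vq}F .$$

With $\psi_1$, Eq. (10) yields $\mathcal E\le C(\bar vq+I)$. With $\psi_2$ it then yields $(\bar vq)^2\le CI(\bar vq+I)$, and so $I\ge c\,\bar vq$. Since $u=F$ in our units,

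$$uH(a_i,a_k)-\Lambda=\frac{\Lambda I}{F\bar v}\ge c\,(k-i). \qquad ∎$$

### E. Reduction to a renewal process

We return to the random substrate. Define the lag in the $j$th cell, and its mean, by

$$\lambda_j=uH(a_j,a_{j+1})-\ell_j,\qquad\lambda=\mathbb E\lambda_0. \tag{11}$$

By Lemma 3 the $\lambda_j$ are bounded and stationary. Each depends only on $\delta_j,\delta_{j-1},\dots$, and changing all gaps of index at most $j-k$ changes it by at most $Ce^{-ck}$. Lemma 4 gives $n\lambda\ge cn-C$ for all $n$, so

$$\lambda>0 .$$

Following Gordin [18], put $e_j=\sum_{k\ge j}\mathbb E[\lambda_k-\lambda\mid\delta_i,\,i<j]$. These variables are bounded. The variables $\eta_j=\lambda_j-\lambda+e_{j+1}-e_j$ are then bounded stationary martingale differences. With $M_n=\sum_{0\le j<n}\eta_j$ and $n(x)=\max\{n:a_n\le x\}$, we obtain

$$uH(x)=x+\lambda\,n(x)+M_{n(x)}+O(1),\qquad x\ge0. \tag{12}$$

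Let $Z(t)=\sup\{x\ge0:H(x)\le t\}$. Lemmas 3 and 4 give $uH(x,y)\ge y-x-C$ for all $x<y$. Therefore

$$H(Z(t))=t+O(1),\qquad Z(t)\le ut+C,\qquad0\le Z(t+s)-Z(t)\le us+C. \tag{13}$$

From now on $t\ge1$. For $T=0$ we have $H(X_t)=t+O(1)$, and hence $X_t=Z(t)+O(1)$.

For $T>0$ let $\nu=\min\{n:\tau_n>t\}$. Since $\nu>n$ exactly when $\tau_n\le t$, Eq. (7) gives

$$\mathsf P(|\nu-Z(t)|>r)\le C_p\,(t+r)^{p/2}r^{-p}\qquad\text{for all }p\ge2. \tag{14}$$

If variables $b_n$ have bounded moments of all orders, then $\langle|b_\nu|^p\rangle\le C_p\sum_n\mathsf P(\nu=n)^{1/2}\le C_pt$ for every $p$. So $b_\nu$ is $O(t^\varepsilon)$ in every thermal $L^p$ norm, for every $\varepsilon>0$. This applies to $w_\nu$, to $\tau_\nu-t\le\xi_{\nu-1}$, and to $|X_t-\nu|\le1+B_{\nu-1}$. Consequently, on every substrate,

$$\langle|X_t-Z(t)|^p\rangle\le C_p\,t^{p/2}. \tag{15}$$

Equation (14) also gives $\sum_n\mathsf P(\nu>n)^{1/2}<\infty$, which allows us to stop the martingale (6) at $\nu$. Thus

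$$\langle H(\nu)\rangle=t+O(t^\varepsilon),\qquad\langle X_t\rangle=\langle\nu\rangle+O(t^\varepsilon). \tag{16}$$

By Eq. (12) and the law of large numbers, $Z(t)/t$ converges almost surely and boundedly. Together with Eq. (15), this gives the particle current

$$J:=\lim_{t\to\infty}\frac{\mathbb EX_t}t=\lim_{t\to\infty}\frac{Z(t)}t=\frac u{1+\lambda/\bar\ell}. \tag{17}$$

Now let $S_n=a_n+n\lambda$ and $N(y)=\#\{n\ge1:S_n\le y\}$. This is an ordinary renewal process with steps $\ell_j+\lambda$. Put $n_t=n(Z(t))$. Equations (12) and (13) give

$$ut=Z(t)+\lambda n_t+M_{n_t}+O(1). \tag{18}$$

By definition $n_t=N(Z(t)+\lambda n_t)$, and $|N(y)-N(y')|\le1+|y-y'|/L$. Hence

$$|Z(t)-ut+\lambda N(ut)|\le C(1+|M_{n_t}|).$$

For $x\ge1$ we have $n(x)\le x/L$ and $\mathbb P(n(x)\ge k)\le(1-x^{-\alpha})^k$, so

$$\|n(x)\|_p\le C_p\,x^{\min(\alpha,1)}. \tag{19}$$

Burkholder's maximal inequality, applied to $M$ at the stopping time $n(ut+C)+1$, now gives

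$$\|Z(t)-ut+\lambda N(ut)\|_p\le C_p\,t^{\min(\alpha,1)/2}. \tag{20}$$

Combining this with Eq. (15), we arrive at

$$\|X_t-ut+\lambda N(ut)\|_p\le C_p\sqrt t\qquad\text{for all }p<\infty. \tag{21}$$

## III. Normal diffusion

### A. Thermal spreading on a fixed substrate

In this subsection $T>0$ and $\alpha$ is arbitrary. By Lemma 3, the stationary array $\Sigma(a_i,a_k)-2D(a_k-a_i)/u^3$ is additive up to $O(1)$ and is bounded by $C(k-i)$. Kingman's subadditive ergodic theorem and $n(x)/x\to1/\bar\ell$ show that, almost surely,

$$\Sigma(0,x)/x\to\sigma^2 .$$

The constant $\sigma^2$ is non-random, and $\sigma^2=2D/u^3$ if $\alpha\le1$.

It is also positive for $\alpha>1$. If the integers $i<k$ lie in one gap, the thermal standard deviation of $Y_k-Y_i$ is at least $c\sqrt{k-i}-C$. Every sufficiently long gap thus contributes at least $1$ to the variance of the martingale $Y$. Such gaps have positive density, and $\mathrm{Var}_{\rm th}Y_n/n\to\sigma^2$.

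We use Herrndorf's theorem [19] in the following form. A centered, not necessarily stationary sequence obeys the central limit theorem if it has bounded fourth moments, is strongly mixing at an exponential rate, and has partial sums with variance asymptotic to $\sigma^2n$, $\sigma>0$. Thus, on almost every substrate, $(\tau_n-H(n))/\sqrt n$ is asymptotically normal with variance $\sigma^2$.

Let $G$ be a centered normal variable of variance $J\sigma^2$, and put

$$z_t(y)=\frac{Z(t+y\sqrt t)-Z(t)}{\sqrt t}.$$

For $n=\lfloor Z(t+y\sqrt t)\rfloor$ we have $H(n)=t+y\sqrt t+O(1)$ and $n\sim Jt$. Therefore

$$\mathsf P\Big(\frac{\nu-Z(t)}{\sqrt t}\le z_t(y)\Big)=\mathsf P(\tau_n>t)\to\Pr(G\le y). \tag{22}$$

By Eq. (13), every sequence $t\to\infty$ has a subsequence along which $z_t$ converges locally uniformly.

**Lemma 5.** *Almost surely, every such limit $z$ satisfies $J(y'-y)\le z(y')-z(y)\le u(y'-y)$ for $y<y'$. If $\alpha\le1$ or $\alpha>2$, then $z(y)=Jy$.*

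*Proof.* The upper bound is Eq. (13). Put $x=Z(t+y\sqrt t)$, $x'=Z(t+y'\sqrt t)$, $n=n(x)$ and $n'=n(x')$. By Eq. (12),

$$u(y'-y)\sqrt t=x'-x+\lambda(n'-n)+M_{n'}-M_n+O(1).$$

The indices satisfy $n'\le Kt$ and $0\le n'-n\le K\sqrt t$ for some $K$. There are only polynomially many such pairs. The Azuma–Hoeffding inequality and the Borel–Cantelli lemma give, almost surely and uniformly over these pairs,

$$M_{n'}-M_n=o(\sqrt t),\qquad\sum_{n\le j<n'}\big[\min(\ell_j,r)-\mathbb E\min(\ell_0,r)\big]=o(\sqrt t)$$

for all integers $K$ and $r$. Since $x'-x\ge\sum_{n<j<n'}\ell_j$, letting $r\to\infty$ yields $n'-n\le(x'-x)/\bar\ell+o(\sqrt t)$. This proves the lower bound. For $\alpha\le1$ the two bounds coincide.

For $\alpha>2$ choose $s$ with $1/\alpha<s<1/2$. Almost surely, $\ell_j\le t^s$ for all $0\le j\le Kt$ once $t$ is large. Apply Bernstein's inequality to the variables truncated at $t^s$, whose variances are bounded. A deviation $\varepsilon\sqrt t$ has probability at most $2\exp(-ct^{1/2-s})$. Hence $x'-x=(n'-n)\bar\ell+o(\sqrt t)$ almost surely, and $z(y)=Jy$. ∎

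Every limit $z$ is thus continuous and strictly increasing. Equations (22) and (15) show that, along any sequence with $z_t\to z$,

$$\frac{X_t-Z(t)}{\sqrt t}\to z(G)\quad\text{in thermal law, with all moments.} \tag{23}$$

Define $D_{\rm th}=J^3\sigma^2/2>0$. If $\alpha\le1$ or $\alpha>2$, the limit in Eq. (23) is always the centered normal law of variance $2D_{\rm th}$. For $\alpha\le1$ we have $D_{\rm th}=D$. At $T=0$ we set $D_{\rm th}=0$.

### B. The case $\alpha>2$

We split the variance as

$$\mathrm{Var}X_t=\mathbb E\,\mathrm{Var}_{\rm th}X_t+\mathrm{Var}\langle X_t\rangle. \tag{24}$$

By Eqs. (15) and (23) and bounded convergence, the first term is $2D_{\rm th}t+o(t)$, and $\|\langle X_t\rangle-Z(t)\|_2=o(\sqrt t)$. Equation (18) can be rewritten as

$$Z(t)-Jt=\frac1{\bar\ell+\lambda}\sum_{0\le j<n_t}\big[\lambda(\ell_j-\bar\ell)-\bar\ell\,\eta_j\big]+O(\ell_{n_t}).$$

Fix $2<p<\alpha$. Since $n_t\le Ct$, the error has $L^p$ norm $O(t^{1/p})$. The partial sums form a martingale with stationary increments in $L^p$, so their maximum over $n\le Ct$ has $L^p$ norm $O(\sqrt t)$.

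Also, $n_t/t\to u/(\bar\ell+\lambda)$ almost surely. Doob's inequality and uniform integrability let us replace $n_t$ by $\lfloor ut/(\bar\ell+\lambda)\rfloor$, with an error $o(\sqrt t)$ in $L^2$. Therefore $\mathrm{Var}X_t\sim2D_{\rm eff}t$, where

$$D_{\rm eff}=D_{\rm th}+\frac{u\;\mathbb E\big[\big(\lambda(\ell_0-\bar\ell)-\bar\ell\,\eta_0\big)^2\big]}{2(\bar\ell+\lambda)^3}. \tag{25}$$

The second term is positive, because $\lambda>0$, $\ell_0$ is unbounded and $\eta_0$ is bounded.

## IV. Anomalous diffusion

### A. The case $1<\alpha<2$

By Eq. (21), $\mathrm{Var}X_t\sim\lambda^2\,\mathrm{Var}N(ut)$ whenever the right side grows faster than $t$. The variance of $N$ is classical [6,7]. We include a short derivation, which also covers the marginal cases.

Let $R(y)=1+\mathbb EN(y)$ for $y\ge0$, and $R(y)=0$ for $y<0$. The process $n+R(y-S_n)$, stopped at $N(y)+1$, is a martingale with final value $N(y)+1$. Summing its conditional variances gives

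$$\mathrm{Var}N(y)=\int_{[0,y]}q(y-s)\,R(ds),\qquad q(r)=\mathbb E\big[(R(r)-R(r-S_1))^2\big]-1. \tag{26}$$

For $\alpha\ge1$, Karamata's Tauberian theorem gives $R(r)\sim r/\hat\ell(r)$, where $\hat\ell(r)=\mathbb E\min(S_1,r)$ is slowly varying.

Let $1\le\alpha<2$. For fixed $s>0$, the ratio $[R(r)-R(r-rs)]/R(r)$ tends to $\min(s,1)$. By subadditivity, $R(r)-R(r-h)\le R(h)$. So the steps $S_1\le\varepsilon r$ contribute at most $C\varepsilon^{2-\alpha}R(r)^2r^{-\alpha}$ to $q(r)$ for large $r$. It follows that

$$q(r)\sim R(r)^2r^{-\alpha}\int_0^\infty\min(s,1)^2\,\alpha s^{-\alpha-1}ds=\frac{2r^{2-\alpha}}{(2-\alpha)\hat\ell(r)^2}.$$

Inserting this in Eq. (26) and using regular variation, we find

$$\mathrm{Var}N(y)\sim\frac{R(y)q(y)}{3-\alpha}\sim\frac{2y^{3-\alpha}}{(2-\alpha)(3-\alpha)\hat\ell(y)^3}. \tag{27}$$

For $1<\alpha<2$ we have $\hat\ell\to\bar\ell+\lambda$, so the variance of $X_t$ has exponent $3-\alpha$.

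We next consider a fixed substrate at $T>0$. The argument holds for $1<\alpha\le2$. For a positive integer $K$, let $E_j$ be the event

$$|H(a_j-x,a_j)-x/J|\le\sqrt j/K\qquad\text{for all }0\le x\le K\sqrt j .$$

It depends only on gaps of index less than $j$. By stationarity and the ergodic theorem, $\mathbb P(E_j)\to1$.

The probabilities $p_j=\mathbb P(\delta_j>K\sqrt j)$ have a divergent sum. The ratio $\sum_{j\le n}p_j\mathbf 1_{E_j}/\sum_{j\le n}p_j$ tends to $1$ in mean, so $\sum_jp_j\mathbf 1_{E_j}=\infty$ almost surely. By Lévy's conditional Borel–Cantelli lemma, the events $E_j\cap\{\delta_j>K\sqrt j\}$ occur infinitely often.

Choose such indices $j\to\infty$ with $K\to\infty$, and take $t=H(a_j)\sim j\bar\ell/J$. The packet then has a typical stretch of substrate behind its center and a very long gap ahead. Along these times,

$$z_t(y)\to z_*(y)=\begin{cases}Jy,&y\le0,\\ uy,&y\ge0.\end{cases}$$

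Replacing $t$ by $t+y_0\sqrt t$ produces the limit $z_*(y+y_0)-z_*(y_0)$. As $y_0$ goes from $-\infty$ to $+\infty$, the variance of $z_*(G+y_0)$ passes continuously from $2D_{\rm th}$ to $2(u/J)^2D_{\rm th}$.

Conversely, let $G'$ be an independent copy of $G$. The variance of $z(G)$ is half the mean of $[z(G)-z(G')]^2$. By Lemma 5 it lies between these two values for every limit $z$. Since a set of limit points is closed, Eq. (23) shows that the limit points of $\mathrm{Var}_{\rm th}X_t/2t$ fill exactly the interval

$$\big[D_{\rm th},\,(u/J)^2D_{\rm th}\big]. \tag{28}$$

This interval is nondegenerate because $\lambda>0$. The limit laws include both the normal law of $JG$ and the non-normal law of $z_*(G)$. By the convergence of types theorem, no centering and scaling can give $X_t$ a nondegenerate limit law.

### B. The case $0<\alpha<1$

Here $\Gamma(1-\alpha)N(y)/y^\alpha$ converges to the Mittag-Leffler law with moments $k!/\Gamma(1+k\alpha)$ [6]. The moments converge too, by Eq. (19) and $N\le n$. Thus $\mathrm{Var}N(y)\sim K_\alpha y^{2\alpha}$, where

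$$K_\alpha=\frac1{\Gamma(1-\alpha)^2}\left[\frac2{\Gamma(1+2\alpha)}-\frac1{\Gamma(1+\alpha)^2}\right].$$

For $\alpha\le1/2$ the error in Eq. (21) is too large, so we treat the two terms of Eq. (24) separately. The first is $2Dt+o(t)$ for $T>0$, by Sec. III A and bounded convergence. It vanishes for $T=0$. For the second we prove

$$\|\langle X_t\rangle-ut+\lambda N(ut)\|_2=o(t^\alpha). \tag{29}$$

For $T=0$ this follows from Eq. (20). For $T>0$, insert Eq. (12) in Eq. (16) and subtract Eq. (18). Since $M$ has bounded increments,

$$|\langle X_t\rangle-Z(t)|\le C\langle|n(\nu)-n_t|\rangle+Ct^\varepsilon ,$$

where we take $\varepsilon<\alpha$.

Both $\nu/t$ and $Z(t)/t$ tend to $u$ in probability. For small $s>0$, the renewal property shows that $n((1+s)ut)-n((1-s)ut)$ is stochastically at most $1+n(2sut)$. By Eq. (19) this is of order $(st)^\alpha$. Hence $(n(\nu)-n_t)/t^\alpha\to0$ in probability.

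This ratio is also bounded in $L^4$. To see this, use Eqs. (14) and (19) together with $n(\nu)\le n(2ut)+\nu\mathbf 1_{\nu>2ut}/L$. The ratio therefore tends to zero in $L^2$, and Eq. (20) completes the proof of Eq. (29).

### C. The marginal cases $\alpha=2$ and $\alpha=1$

For $\alpha=2$, Blackwell's renewal theorem gives $R(r)-R(r-h)\sim h/(\bar\ell+\lambda)$ as $h\to\infty$, uniformly in $r\ge h$. Since $\mathbb E[S_1^2;S_1\le r]\sim2\ln r$ and larger steps contribute $O(1)$, we have $q(r)\sim2\ln r/(\bar\ell+\lambda)^2$. Equation (26) then gives $\mathrm{Var}N(y)\sim2y\ln y/(\bar\ell+\lambda)^3$.

For $\alpha=1$ we have $\hat\ell(y)\sim\ln y$, and Eq. (27) gives $\mathrm{Var}N(y)\sim y^2/\ln^3y$. The order $t^2/\ln^2t$ found in Ref. [5] is that of the squared mean lag $(ut-\mathbb EX_t)^2$.

We have now proved the following statement.

**Theorem.** *Let $m\ge0$ and $T\ge0$, and let $F$ satisfy condition (2). The mean lag $\lambda$ of Eq. (11) is finite and strictly positive, and the renewal approximation (21) holds. As $t\to\infty$:*

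*(a) The current is $J=u$ for $\alpha\le1$, and $J=u\bar\ell/(\bar\ell+\lambda)<u$ for $\alpha>1$.*

*(b) The variance is*

$$\mathrm{Var}X_t\sim\begin{cases}2Dt+K_\alpha\lambda^2(ut)^{2\alpha},&0<\alpha<1,\\[4pt]\lambda^2(ut)^2/\ln^3t,&\alpha=1,\\[4pt]\dfrac{2\lambda^2(ut)^{3-\alpha}}{(2-\alpha)(3-\alpha)(\bar\ell+\lambda)^3},&1<\alpha<2,\\[10pt]\dfrac{2\lambda^2\,ut\ln t}{(\bar\ell+\lambda)^3},&\alpha=2,\\[10pt]2D_{\rm eff}\,t,&\alpha>2,\end{cases}$$

*with $D_{\rm eff}>0$ given by Eq. (25).*

*(c) For $\alpha<1$, the variable $\Gamma(1-\alpha)(ut-\langle X_t\rangle)/[\lambda(ut)^\alpha]$ converges to the Mittag-Leffler law, and $\mathrm{Var}\langle X_t\rangle\sim K_\alpha\lambda^2(ut)^{2\alpha}$.*

*(d) If $T>0$, the following holds on almost every substrate. For $\alpha\le1$ or $\alpha>2$, $(X_t-\langle X_t\rangle)/\sqrt t$ converges with all moments to a normal law of variance $2D_{\rm th}>0$, and $D_{\rm th}=D$ for $\alpha\le1$. For $1<\alpha\le2$, no centering and scaling gives a nondegenerate limit law, and the limit points of $\mathrm{Var}_{\rm th}X_t/2t$ form the interval (28).*

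## V. Explicit examples

For $\alpha>1$ the current determines $\lambda$. Eliminating $\lambda$ for $1<\alpha<2$ gives

$$\mathrm{Var}X_t\sim\frac{2J(u-J)^2}{(2-\alpha)(3-\alpha)\,\bar\ell\,u^\alpha}\;t^{3-\alpha}.$$

The mass, the temperature and the shape of the defects enter this relation only through $J$. A measurement of the current therefore fixes the amplitude of the superdiffusion.

For $m=T=0$ all cells have the same lag, so $\eta_j=0$ and

$$\lambda=\int_0^L\frac{\varphi'^2}{F(F-\varphi')}\,dx .$$

Equations (17) and (25) then reproduce the current and the diffusion coefficient of Ref. [5]. For the triangular defect used there, with unit width and slopes $\pm1$, one finds $\lambda=1/(F^2-1)$.

For $m=0<T$, put $f_\pm=e^{\pm\varphi/T}-1$, $\kappa=F/T$ and $\vartheta=\mathbb Ee^{-\kappa\ell_0}$. Insert $e^{\pm V(x)/T}=1+\sum_jf_\pm(x-a_j)$ in Eq. (8) and average over the gaps. This gives

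$$\begin{aligned}\lambda={}&\int_0^L(f_++f_-)\,dx+\kappa\int_0^L\!dx\int_0^x\!dy\,f_+(x)f_-(y)e^{-\kappa(x-y)}\\&+\frac{\kappa\vartheta}{1-\vartheta}\int_0^Lf_+(x)e^{-\kappa x}dx\int_0^Lf_-(y)e^{\kappa y}dy .\end{aligned}$$

The last term accounts for returns to earlier defects. The formula holds for every $F>0$, including forces at which the noiseless particle is locked.

For $m>0$ we have no closed formula for $\lambda$. It is defined by Eq. (11), through a limit that converges exponentially fast.

## VI. Conclusions

The anomalous diffusion produced by scarce defects survives both inertia and thermal noise, and at positive temperature it needs no threshold force. The reason is that the defects always impose a positive mean lag $\lambda$. For $\alpha\le2$ this single length carries all the dependence of the leading variance on the defect shape and the mass.

Temperature changes the picture in two ways. For $\alpha<1/2$ it hides the subdiffusion under free thermal spreading, although the center of the packet still has variance of order $t^{2\alpha}$. On a fixed substrate it produces a re-entrant transition. For $\alpha\le1$ the defects are too rare to affect the width of the packet, and for $\alpha>2$ they average out across it. For $1<\alpha\le2$ they reduce the current but still leave infinitely many gaps wider than the packet, and such gaps stretch it by the factor $u/J$.

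We have not treated the noiseless particle at $F\le F_c$, where inertia may allow running and locked trajectories to coexist.
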